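\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\bar}{\overline}

\begin{document}
\title[Maximal sums of dependent characters]{Sharp bounds for maximal sums of multiplicatively dependent Dirichlet characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(\chi)$ be the largest modulus of a partial sum of $\chi$. Consider primitive characters $\chi_1,\dots,\chi_r$ of conductors $q_j\le Q$ that obey a fixed but arbitrary system of multiplicative relations. Assuming GRH, we determine the exact power of $\log\log Q$ that governs any weighted product of the quantities $M(\chi_j)/\sqrt{q_j}$. For a single relation of odd length we find the order of magnitude. In particular, if $g\ge3$ is odd and $\chi_1\cdots\chi_g$ is principal then
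$$
\prod_{j\le g}\frac{M(\chi_j)}{\sqrt{q_j}}\ll\frac{(\log\log Q)^{g(1-\delta_g)}(\log\log\log\log\log Q)^{g\delta_g}}{(\log\log\log Q)^{1/4}},
$$
where $\delta_g:=1-\frac g\pi\sin(\pi/g)$. The matching lower bounds are unconditional and hold for all large $Q$. This gives the optimal form of a theorem of Granville and Soundararajan. The sharp bounds of Mangerel for characters of odd order are the case $r=1$.
\end{abstract}
\maketitle

\section{Introduction}
For a primitive Dirichlet character $\chi$ of conductor $q>1$ we put
$$
M(\chi):=\max_{t\ge1}\Big|\sum_{n\le t}\chi(n)\Big|,\qquad M^\ast(\chi):=\frac{M(\chi)}{\sqrt q},
$$
and we write $\log_k$ for the $k$-fold iterated logarithm. The P\'olya--Vinogradov inequality states that $M^\ast(\chi)\ll\log q$. Under the Generalised Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV} obtained $M^\ast(\chi)\ll\log_2q$, and Paley's examples \cite{Pal} show that no smaller function will do.

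Granville and Soundararajan \cite{GS} discovered that a multiplicative relation of odd length prevents characters from reaching this size. They proved two theorems to this effect. The first concerns one character of odd order $g\ge3$, and it has since been brought to a sharp form. With
$$
\delta_g:=1-\frac g\pi\sin\frac\pi g,
$$
Goldmakher \cite{Gold} found the correct exponent $1-\delta_g$. Following work of Lamzouri and Mangerel \cite{LM}, Mangerel \cite{Man} showed on GRH that
\begin{equation}\label{eq:Man}
M^\ast(\chi)\ll(\log_2q)^{1-\delta_g}(\log_3q)^{-1/4}(\log_5q)^{\delta_g},
\end{equation}
and that this order is attained. Dong and Wang \cite{DW} have recently located the best constant to within a factor of $2$.

The second theorem concerns several characters. If $g$ is odd and $\chi_1,\dots,\chi_g$ have conductors at most $Q$ and principal product, then on GRH
\begin{equation}\label{eq:GSprod}
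M^\ast(\chi_1)\cdots M^\ast(\chi_g)\ll(\log_2Q)^{g-\frac1{2g}};
\end{equation}
see \cite[Thms.~2 and 5]{GS}. As far as we know, the true exponent here has not been determined. In this paper we determine it, not only for \eqref{eq:GSprod} but for every system of relations.

Let $\mb T$ be the unit circle. For $u\in\mb T^r$ and $a\in\mb Z^r$ write $u^a:=\prod_ju_j^{a_j}$, and put $\one:=(1,\dots,1)$. Fix a subgroup $\Lambda\le\mb Z^r$ containing no standard basis vector, and fix weights $\lambda=(\lambda_1,\dots,\lambda_r)$ with $\lambda_j\ge0$. Define
$$
\mc M(Q;\Lambda,\lambda):=\max\ \prod_{j\le r}M^\ast(\chi_j)^{\lambda_j}.
$$
The maximum is over all primitive $\chi_1,\dots,\chi_r$, of conductors in $(1,Q]$, such that $\prod_j\chi_j^{a_j}$ is principal for every $a\in\Lambda$. Next, set
$$
T:=\{t\in\mb T^r:t^a=1\text{ for all }a\in\Lambda\},\qquad
h(u):=\max_{t\in T}\sum_{j\le r}\lambda_j\re(t_j\bar u_j),
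$$
and
\begin{equation}\label{eq:kappa}
\kappa(\Lambda,\lambda):=\sup_{\Psi}\int_\Psi h(u)\,du.
\end{equation}
Here $\Psi$ runs over the closed subgroups of $\mb T^r$ that contain $-\one$, and $du$ is the Haar probability measure on $\Psi$.

\begin{thm}\label{thm:gen}
As $Q\to\infty$ we have $\mc M(Q;\Lambda,\lambda)\ge(\log_2Q)^{\kappa(\Lambda,\lambda)-o(1)}$. If GRH holds then
$$
\mc M(Q;\Lambda,\lambda)=(\log_2Q)^{\kappa(\Lambda,\lambda)+o(1)}.
$$
\end{thm}

Thus relations of odd length are the only source of a saving in the exponent. The saving is present even for quadratic characters.

\begin{cor}\label{cor}
\begin{enumerate}[(a)]
\item Suppose that every $\lambda_j>0$. Then $\kappa(\Lambda,\lambda)<\sum_j\lambda_j$ if and only if some $a\in\Lambda$ has odd coordinate sum.
\item Assume GRH and fix $n\ge1$. As $K$ runs over the fields of conductor at most $Q$ with $\operatorname{Gal}(K/\mb Q)\cong(\mb Z/2\mb Z)^n$, the largest value of $\prod M^\ast(\chi)$, taken over the $2^n-1$ quadratic characters of $K$, is $(\log_2Q)^{2^{n-1}+o(1)}$.
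\end{enumerate}
\end{cor}

For instance, on GRH one of the three quadratic characters of any biquadratic field of conductor at most $Q$ has $M^\ast(\chi)\le(\log_2Q)^{2/3+o(1)}$. When there is a single relation we can remove the $o(1)$.

\begin{thm}\label{thm:one}
Let $\mathbf e=(e_1,\dots,e_r)$ be a vector of positive integers whose sum $g\ge3$ is odd, and let $e_\ast:=\min_je_j$. For all large $Q$,
$$
\mc M(Q;\mb Z\mathbf e,\mathbf e)\gg\frac{(\log_2Q)^{g(1-\delta_g)}(\log_5Q)^{g\delta_g}}{(\log_3Q)^{e_\ast/4}}.
$$
If GRH holds then the same estimate holds with $\ll$ in place of $\gg$.
\end{thm}

The case $r=1$ is \eqref{eq:Man} together with its converse. The case $\mathbf e=\one$ is the sharp form of \eqref{eq:GSprod}. For three characters, the exponent $2.833\ldots$ in \eqref{eq:GSprod} is lowered to $9\sqrt3/(2\pi)=2.480\ldots$. Note that the factor $(\log_3Q)^{-1/4}$ then appears once, rather than $g$ times.

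We should be clear about what is not achieved. The two main problems left by \cite{Man} are to remove GRH from \eqref{eq:Man} and to find its leading constant, and we solve neither. Our lower bounds use the recent theorem \cite{OAI} that no Dirichlet $L$-function vanishes in $\re s>7/8$. The upper bounds need cancellation in $\sum_p\chi(p)e(p\alpha)$ for every real $\alpha$, where $e(x):=e^{2\pi ix}$. We have not been able to extract this from that half-plane.

\subsection{Proof Ideas}
As in \cite{GS}, $M(\chi_j)$ is large when $\chi_j(p)$ imitates a character $\psi_j$ of small conductor and opposite parity. The vector $(\chi_j(p))_j$ lies in the convex hull of $T$, so the best possible imitation at $p$ is measured by $h$. The vectors $(\psi_j(p))_j$ equidistribute in a subgroup of $\mb T^r$, and the parities force this subgroup to contain $-\one$ modulo $T$. This explains \eqref{eq:kappa}.

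Two difficulties arise when $r>1$. First, the reductions in \cite{GS,Gold,LM,DW} carry additive errors which on GRH are at least $(\log_2Q)^{4/5}$. These are harmless for one character, since $1-\delta_g>4/5$, but they are fatal for a product. With two factors of maximal size and a third of the size of the error, we would get the exponent $2.8$ instead of $2.48$. We therefore need an inequality that is useful however small $M^\ast(\chi)$ is. We obtain it from a mean square argument of Dong and Wang, at the price of a power of $\log_3Q$ and a twist $p^{it}$.

Second, these twists differ from one character to the next, so there is no single subgroup in which the primes equidistribute. We show that there is one at all but boundedly many scales of $\log\log p$. This proves the upper bound in Theorem \ref{thm:gen}.

To reach Theorem \ref{thm:one} we apply Theorem \ref{thm:gen} with slightly perturbed weights. This shows that near the maximum every factor exceeds the additive error, so that a lossless reduction becomes available. We then balance conductor against order as in \cite{LM,Man}. For the lower bound, only one of the $\psi_j$ needs a large conductor. We take this conductor to be a power of $2$, which lets us extract the required roots of characters and replaces the sieve construction of \cite{Man} by a short averaging argument.

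Implied constants may depend on $\Lambda$, $\lambda$ and $\mathbf e$. Throughout, $Q$ is large and
$$
y:=(\log Q)^{12},\qquad L:=\log y,\qquad z:=(\log Q)^{1/3}.
$$

\section{Reducing $M(\chi)$ to sums over primes}
Let $\chi$ be primitive, of conductor $1<q\le Q$. We call $\psi$ \emph{admissible} for $\chi$ if $\psi$ is primitive, its conductor $m$ satisfies $1\le m\le L^5$, and $\psi(-1)=-\chi(-1)$. The aim of this section is the following result.

\begin{prop}\label{prop:red}
Assume GRH.
\begin{enumerate}[(i)]
\item There are an admissible $\psi$ and a real $t$ with $|t|\le1$ such that
$$
M^\ast(\chi)\ll(\log L)^4\exp\Big(\re\sum_{p\le y}\frac{\chi(p)\bar\psi(p)}{p^{1+it}}\Big).
$$
\item There are an admissible $\psi$, of conductor $m$, and $2\le v\le y$ such that
$$
M^\ast(\chi)\ll\frac{\sqrt m}{\phi(m)}\exp\Big(\re\sum_{p\le v}\frac{\chi(p)\bar\psi(p)}p\Big)+L^{4/5}.
$$
\end{enumerate}
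\end{prop}

The proof follows that of \cite[Prop.~7]{DW}, which gives a version of (ii) for characters of odd order. We include it because we need both parities, as well as part (i).

\subsection{Known estimates}
By \cite[Thm.~1.1]{OAI}, no Dirichlet $L$-function vanishes in $\re s>7/8$. The explicit formula then gives $\sum_{p\le x}\xi(p)\log p\ll x^{7/8}\log^2(kx)$ for every non-principal $\xi$ modulo $k$. By partial summation,
\begin{equation}\label{eq:Z}
\sum_{u<p\le v}\frac{\xi(p)}{p^{1+it}}\ll1+|t|\qquad\text{whenever }v\ge u\ge(\log3k)^{16}.
\end{equation}
We also use the classical estimate, valid for bounded $t$,
\begin{equation}\label{eq:zeta}
\sum_{p\le y}\frac1{p^{1+it}}=\min\big(\log L,\log^+(1/|t|)\big)+O(1).
\end{equation}

Let $P^+(n)$ be the largest prime factor of $n$. On GRH we have, uniformly in $\alpha$,
\begin{equation}\label{eq:smooth}
\sum_{n\le q}\frac{\chi(n)e(n\alpha)}n=\sum_{\substack{n\le q\\P^+(n)\le y}}\frac{\chi(n)e(n\alpha)}n+O\big(y^{-1/6}(\log q)^2\big);
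\end{equation}
see \cite[Prop.~2.3 and Lem.~5.2]{GS}.

Now let $f$ be completely multiplicative, with $|f|\le1$ and $f(p)=0$ for $p>y$. Suppose that $b/c$ is a reduced fraction with $c\le L^5$ and $|c\alpha-b|\le L^{-5}$. Then \cite[Lem.~4.1]{Gold} gives, for $x\ge16$ and $N:=\min(x,|c\alpha-b|^{-1})$,
\begin{equation}\label{eq:arc}
\sum_{n\le x}\frac{f(n)e(n\alpha)}n=\sum_{n\le N}\frac{f(n)e(nb/c)}n+O(\log L).
\end{equation}
Finally, \cite[Lem.~5]{DW} states that, uniformly in $U\ge1$,
\begin{equation}\label{eq:logmean}
\sum_{n\le U}\frac{f(n)}n\ll\max_{2\le v\le y}\exp\Big(\re\sum_{p\le v}\frac{f(p)}p\Big).
\end{equation}

\subsection{Treating many twists at once}
For $f$ as above and a Dirichlet character $\psi$, put
$$
G_\psi(t):=\prod_{p\le y}\Big(1-\frac{f(p)\bar\psi(p)}{p^{1+it}}\Big)^{-1},\qquad G_\psi^\ast:=\max_{|t|\le1}|G_\psi(t)|.
$$
Since $\int_{-1}^1p^{-it}dt\ll1/\log p$, the mean of $\log|G_\psi(t)|$ over $[-1,1]$ is $O(1)$. Hence $G_\psi^\ast\gg1$.

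\begin{lem}\label{lem:many}
Let $s\le L^5$ and let $\mc Y$ be a non-empty set of characters modulo $s$. Let $\gamma(\psi)$, $\psi\in\mc Y$, satisfy $\sum_{\mc Y}|\gamma(\psi)|^2\le4$, and suppose that $A(n):=\sum_{\mc Y}\gamma(\psi)\bar\psi(n)$ has modulus at most $4$ for all $n$. Then for $1\le U\le\exp(L^2)$,
$$
\sum_{n\le U}\frac{f(n)A(n)}n\ll(\log L)^2\Big(\log L+\max_{\psi\in\mc Y}G_\psi^\ast\Big).
$$
\end{lem}
\begin{proof}
Fix a Schwartz function $K$ of integral $1$ whose transform $\hat K(t):=\int K(x)e^{itx}dx$ is supported in $[-1,1]$. Put $W:=1_{[-1,\log U]}\ast K$. Then
$$
W(x)-1_{[-1,\log U]}(x)\ll(1+|x|)^{-2}+(1+|x-\log U|)^{-2}.
$$
As $A$ is bounded, replacing the condition $n\le U$ by the weight $W(\log n)$ costs $O(1)$. Moreover $\hat W(t)\ll\min(L^2,1/|t|)$, so $\int|\hat W|\ll\log L$. By Fourier inversion it suffices to prove that, for $|t|\le1$,
\begin{equation}\label{eq:goal}
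\sum_{\psi\in\mc Y}\gamma(\psi)G_\psi(t)\ll\log L\,\Big(\log L+\max_{\psi\in\mc Y}G_\psi^\ast\Big).
\end{equation}

Let $B_\psi$ be the part of the product $G_\psi(t)$ with $p\le Z:=L^{10}$. By Mertens' theorem $B_\psi\ll\log L$, and also
$$
\sum_{\psi\in\mc Y}\gamma(\psi)B_\psi=\sum_{P^+(n)\le Z}\frac{f(n)A(n)}{n^{1+it}}\ll\log L.
$$
We have $G_\psi(t)=B_\psi e^{D_\psi}$ with $D_\psi=\sum_{Z<p\le y}f(p)\bar\psi(p)p^{-1-it}+O(1/Z)$. Since $Z\ge s^2$, orthogonality and the Brun--Titchmarsh inequality give
$$
\sum_{\psi\bmod s}|D_\psi|^2\ll1+\phi(s)\sum_{\substack{a\bmod s\\(a,s)=1}}\Big(\sum_{\substack{Z<p\le y\\p\equiv a\bmod s}}\frac1p\Big)^2\ll(\log L)^2.
$$
Now $|G_\psi(t)-B_\psi|\le|D_\psi|\max(|G_\psi(t)|,|B_\psi|)$, so \eqref{eq:goal} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
We may assume that $q\ge16$. Let $f(n):=\chi(n)1_{P^+(n)\le y}$ and $\epsilon:=\chi(-1)$. P\'olya's Fourier expansion \cite[Sec.~9.4]{MVbook} and \eqref{eq:smooth} give
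$$
M^\ast(\chi)\ll1+\max_\alpha\Big|\sum_{n\le q}\frac{f(n)}n\big(e(n\alpha)-\epsilon e(-n\alpha)\big)\Big|.
$$
Choose $b/c$ by Dirichlet's theorem and apply \eqref{eq:arc} to $\pm\alpha$. By Rankin's trick the terms with $n>\exp(L^2)$ contribute $O(Le^{-L})$, so we may take $N\le\exp(L^2)$. Sorting $n$ according to $d=(n,c)$, we obtain
\begin{equation}\label{eq:expand}
M^\ast(\chi)\ll\log L+\sum_{ds=c}\frac1d\Big|\sum_{\psi\bmod s}\gamma_s(\psi)\sum_{n\le N/d}\frac{f(n)\bar\psi(n)}n\Big|,
\end{equation}
where
$$
\gamma_s(\psi):=\frac1{\phi(s)}\sum_{a\bmod s}\psi(a)\big(e(ab/s)-\epsilon e(-ab/s)\big).
$$
These coefficients vanish unless $\psi(-1)=-\epsilon$. By orthogonality, $\sum_\psi|\gamma_s(\psi)|^2\le4$ and $|\sum_\psi\gamma_s(\psi)\bar\psi(n)|\le2$. Thus Lemma \ref{lem:many} applies to the characters of parity $-\epsilon$, and it still applies if one of them is omitted.

If $\psi$ modulo $s$ is induced by $\psi'$ then $G^\ast_\psi\ll(\log L)G^\ast_{\psi'}$. Also $\sum_{d\mid c}1/d\ll\log L$. Together with $G^\ast_{\psi'}\gg1$, this proves (i).

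For (ii), call an admissible $\psi$ \emph{dominant} if $G^\ast_\psi\ge L^{3/4}$. Suppose that $\psi_1\ne\psi_2$ are both dominant, with maxima attained at $t_1,t_2$. By the Cauchy--Schwarz inequality,
$$
\tfrac32\log L-O(1)\le\Big(\sum_{p\le y}\frac1p\Big)^{1/2}\Big(\sum_{p\le y}\frac{|\psi_1(p)p^{it_1}+\psi_2(p)p^{it_2}|^2}p\Big)^{1/2}.
$$
By \eqref{eq:Z} the right side is $(\sqrt2+o(1))\log L$, which is impossible. So there is at most one dominant character. By Lemma \ref{lem:many}, the characters not induced by it contribute $O(L^{3/4}(\log L)^4)=O(L^{4/5})$ to \eqref{eq:expand}.

It remains to treat a dominant $\psi$ whose conductor $m$ divides $c$. Let $E$ be the right side of \eqref{eq:logmean} for the function $f\bar\psi$, and let $\tilde\psi$ be the character modulo $s=mw$ induced by $\psi$. The usual bound for Gauss sums gives
$$
|\gamma_s(\tilde\psi)|\le\frac{2\sqrt m}{\phi(s)}\ll\frac{\sqrt m}{\phi(m)}w^{-3/4}.
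$$
By \eqref{eq:logmean}, the corresponding sum over $n$ is $\ll E\exp(\sum_{p\mid w}1/p)\ll Ew^{1/4}$. The total contribution is therefore
$$
\ll\frac{\sqrt m}{\phi(m)}E\sum_{dw=c/m}\frac1{d\sqrt w}\ll\frac{\sqrt m}{\phi(m)}E,
$$
by the divisor bound.
\end{proof}

\section{Relating the upper bounds to the function $h$}
We assume GRH throughout this section, and $\chi_1,\dots,\chi_r$ is any tuple allowed in the definition of $\mc M(Q;\Lambda,\lambda)$.

\subsection{General systems of relations}
\begin{lem}\label{lem:hull}
For every prime $p$ and every $u\in\mb T^r$ we have
$$
\sum_j\lambda_j\re(\chi_j(p)\bar u_j)\le h(u).
$$
\end{lem}
\begin{proof}
Write the least common multiple of the conductors as $p^aq'$ with $p\nmid q'$. For $n$ coprime to $pq'$ the vector $(\chi_j(n))_j$ lies in $T$. Average it over the reduced classes $n$ modulo $p^aq'$ with $n\equiv p\pmod{q'}$. If $p$ does not divide the conductor of $\chi_j$, then the $j$th coordinate is constantly $\chi_j(p)$. Otherwise, by primitivity, it averages to $0=\chi_j(p)$. So $(\chi_j(p))_j$ is in the convex hull of $T$.
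\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:gen}]
Apply Proposition \ref{prop:red}(i) to each $\chi_j$, obtaining $\psi_j$ of conductor $m_j$ and $t_j\in[-1,1]$. Put $m:=\prod_jm_j\le L^{5r}$. For $p\nmid m$ put $u(p):=(\psi_j(p)p^{it_j})_j$. The primes dividing $m$ have reciprocal sum $O(\log\log L)$, so Lemma \ref{lem:hull} gives
\begin{equation}\label{eq:hsum}
\sum_j\lambda_j\log M^\ast(\chi_j)\le\sum_{p\le y,\ p\nmid m}\frac{h(u(p))}p+O(\log\log L).
\end{equation}

Fix $\e>0$. The function $h$ is continuous and invariant under $T$. By Fej\'er's theorem it is uniformly within $\e$ of a real trigonometric polynomial $h_\e(u)=\sum_{a\in\mc A}c_au^a$, where $\mc A\subset\Lambda$ is finite. Write $\psi^a:=\prod_j\psi_j^{a_j}$, a character modulo $m$. For $\sigma\ge0$ let
$$
\mc A_\sigma:=\{a\in\mc A:\psi^a\text{ is principal and }|a\cdot t|\le e^{-\sigma}\},
$$
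where $t=(t_j)_j$. Applying \eqref{eq:Z} or \eqref{eq:zeta} to each $a\in\mc A$, we find that
\begin{equation}\label{eq:scales}
\sum_{p\le y,\ p\nmid m}\frac{h_\e(u(p))}p=\int_0^{\log L}\Big(\sum_{a\in\mc A_\sigma}c_a\Big)d\sigma+O_\e(\log\log L).
\end{equation}

Let $\Gamma_\sigma$ be the group generated by $\mc A_\sigma$. Since $\mc A$ has finitely many subsets, there is $C=C(\mc A)\ge2$ such that each $a\in\Gamma_\sigma\cap\mc A$ is a sum of at most $C$ elements of $\pm\mc A_\sigma$. For such $a$, the character $\psi^a$ is principal and $|a\cdot t|\le Ce^{-\sigma}$. Hence $\Gamma_\sigma\cap\mc A=\mc A_\sigma$ unless $e^{-\sigma}<|a\cdot t|\le Ce^{-\sigma}$ for some $a\in\mc A$. The exceptional $\sigma$ form a set of measure at most $|\mc A|\log C$.

If $a\in\Gamma_\sigma$ then both $\psi^a$ and $\prod_j\chi_j^{a_j}$ are principal. Evaluating at $-1$ and using $\psi_j(-1)=-\chi_j(-1)$, we see that $(-\one)^a=1$. So the annihilator $\Psi_\sigma\le\mb T^r$ of $\Gamma_\sigma$ contains $-\one$. For non-exceptional $\sigma$ we therefore have
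$$
\sum_{a\in\mc A_\sigma}c_a=\int_{\Psi_\sigma}h_\e(u)\,du\le\kappa(\Lambda,\lambda)+\e.
$$
By \eqref{eq:scales}, the right side of \eqref{eq:hsum} is at most $(\kappa(\Lambda,\lambda)+2\e)\log L+O_\e(\log\log L)$. As $L=12\log_2Q$ and $\e$ is arbitrary, the bound follows.
\end{proof}

\subsection{A single relation}
Now let $\Lambda=\mb Z\mathbf e$ be as in Theorem \ref{thm:one}. Define $P:\mb T\to[\frac12,1]$ by
$$
P(e^{i\varphi}):=\cos(\varphi/g),\qquad|\varphi|\le\pi.
$$

\begin{lem}\label{lem:cos}
Let $\theta_1,\dots,\theta_r\in[-\pi,\pi]$ and $\zeta:=\exp(i\sum_je_j\theta_j)$. Then $\sum_je_j\cos\theta_j\le gP(\zeta)$. Equality holds only if $\cos\theta_j=P(\zeta)$ for every $j$. In particular, for $\lambda=\mathbf e$ we have $h(u)\le gP(u^{\mathbf e})$.
\end{lem}
\begin{proof}
Write $P(\zeta)=\cos\theta_0$ with $0\le\theta_0\le\pi/g$, so that $\sum_je_j|\theta_j|\ge g\theta_0$. If some $|\theta_j|>2\pi/3$ then
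$$
\sum_je_j\cos\theta_j<g-\tfrac32\le g\cos(\pi/g)\le gP(\zeta).
$$
Otherwise, note that $\cos\theta+\theta\sin\theta_0$ increases strictly on $[0,\theta_0]$ and decreases strictly on $[\theta_0,2\pi/3]$. Hence $\cos\theta_j\le\cos\theta_0-(|\theta_j|-\theta_0)\sin\theta_0$, with equality only if $|\theta_j|=\theta_0$. Multiply by $e_j$ and sum.
\end{proof}

Direct integration gives the Fourier expansion (also used in \cite[Sec.~2]{DW})
\begin{equation}\label{eq:Pfour}
P(\zeta)=(1-\delta_g)\sum_{n\in\mb Z}\frac{(-1)^n}{1-g^2n^2}\,\zeta^n.
\end{equation}
For even $k$, let $a_k$ be the mean of $P$ over the $k$th roots of unity. It is the sum of the coefficients in \eqref{eq:Pfour} with $k\mid n$. All of these with $n\ne0$ are negative, so
\begin{equation}\label{eq:ak}
0<1-\delta_g-a_k\asymp k^{-2},\qquad ga_k\ge ga_2=\tfrac g2\big(1+\cos\tfrac\pi g\big)>g-1.
\end{equation}
Let $\xi$ be a character modulo $m$ of even order $k$, and put $w:=(\log3m)^{16}$. The series \eqref{eq:Pfour} converges absolutely, and $\sum_{p\mid m,\,p>w}1/p\ll1$. So \eqref{eq:Z} yields
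\begin{equation}\label{eq:Psum}
\sum_{w<p\le v,\ p\nmid m}\frac{P(\xi(p))}p=a_k\log\Big(\frac{\log v}{\log w}\Big)+O(1)\qquad(v\ge w).
\end{equation}

The next lemma shows that a tuple with one small factor is far from extremal.

\begin{lem}\label{lem:stab}
There is $c>0$ such that, for any fixed $C$, if $M^\ast(\chi_i)\le CL^{4/5}$ for some $i$ then $\prod_jM^\ast(\chi_j)^{e_j}\ll_CL^{g(1-\delta_g)-c}$.
\end{lem}
\begin{proof}
Use the notation of Lemma \ref{lem:cos}. By that lemma and compactness, there is $0<\eta\le1$ such that
$$
\sum_je_j\cos\theta_j>gP(\zeta)-2\eta\quad\Longrightarrow\quad\cos\theta_i\ge P(\zeta)-\tfrac1{100}.
$$
Whether or not the hypothesis on the left holds, we obtain
$$
\sum_je_j\cos\theta_j-\eta\cos\theta_i\le(g-\eta)P(\zeta)+\tfrac\eta{100}.
$$
Let $\lambda$ be obtained from $\mathbf e$ by subtracting $\eta$ from the $i$th entry. For these weights, $h(u)\le(g-\eta)P(u^{\mathbf e})+\eta/100$.

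If $-\one\in\Psi$, then the image of $\Psi$ under $u\mapsto u^{\mathbf e}$ contains $-1$. It is thus $\mb T$ or a finite group of even order. By \eqref{eq:Pfour} and \eqref{eq:ak}, the mean of $P$ over it is at most $1-\delta_g$. The upper bound in Theorem \ref{thm:gen} now gives
$$
\prod_jM^\ast(\chi_j)^{e_j}=M^\ast(\chi_i)^\eta\prod_jM^\ast(\chi_j)^{\lambda_j}\ll_CL^{(g-\eta)(1-\delta_g)+0.81\eta+o(1)}.
$$
This suffices, since $1-\delta_g\ge1-\delta_3>0.82$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:one}]
By Lemma \ref{lem:stab} we may assume that every $M^\ast(\chi_j)$ exceeds a large multiple of $L^{4/5}$. Proposition \ref{prop:red}(ii) then supplies admissible $\psi_j$, of conductor $m_j$, and $v_j\le y$ such that
$$
M^\ast(\chi_j)\ll\frac{\sqrt{m_j}}{\phi(m_j)}\exp\Big(\re\sum_{p\le v_j}\frac{\chi_j(p)\bar\psi_j(p)}p\Big).
$$
Put $m:=\prod_jm_j$ and $\xi:=\prod_j\psi_j^{e_j}$, a character modulo $m$. Since $g$ is odd, $\xi(-1)=-1$. So the order $k$ of $\xi$ is even, and $k\le m$. Let $w:=(\log3m)^{16}$ and $v:=\max(w,\min_jv_j)$. We split the primes into three ranges.

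As $\psi_j(p)=0$ for $p\mid m_j$, Mertens' theorem gives
$$
\frac{m_j}{\phi(m_j)}\exp\Big(\re\sum_{p\le\min(w,v_j)}\frac{\chi_j(p)\bar\psi_j(p)}p\Big)\ll\log w.
$$
For $w<p\le v$ all $r$ sums are present. If also $p\nmid m$, then Lemmas \ref{lem:hull} and \ref{lem:cos} bound $\sum_je_j\re(\chi_j(p)\bar\psi_j(p))$ by $gP(\xi(p))$, and we apply \eqref{eq:Psum}. For $v<p\le y$ at least one sum has ended, so by \eqref{eq:ak} the prime $p$ contributes at most $(g-1)/p\le ga_k/p$. Altogether,
\begin{align*}
\prod_jM^\ast(\chi_j)^{e_j}&\ll m^{-e_\ast/2}(\log w)^g\Big(\frac L{\log w}\Big)^{ga_k}\\
&\ll L^{g(1-\delta_g)}\,m^{-e_\ast/2}(\log_23m)^{g\delta_g}\exp\Big(-\frac{c\log L}{m^2}\Big)
\end{align*}
for some $c>0$. Here we used \eqref{eq:ak} and $\log(L/\log w)\ge\frac12\log L$.

Set $R:=\sqrt{\log L}$. If $m\ge R$ then $m^{-e_\ast/2}(\log_23m)^{g\delta_g}\ll R^{-e_\ast/2}(\log_2R)^{g\delta_g}$. If $m<R$, the last three factors above obey the same bound, because $x^{e_\ast/2}e^{-cx^2}\ll1$ for $x=R/m$. Since $R^2\asymp\log_3Q$, the proof is complete.
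\end{proof}

\section{Relating the lower bounds to the function $h$}
GRH is not assumed in this section. The first lemma is a form of \cite[Prop.~3.1]{LM}.

\begin{lem}\label{lem:low}
Let $\chi$ and $\psi$ be primitive characters of opposite parity, with conductors $1<q\le Q$ and $1\le m\le Q$. Then
$$
M^\ast(\chi)\gg\frac1{\sqrt m}\exp\Big(\re\sum_{p\le z}\frac{\chi(p)\bar\psi(p)}p\Big).
$$
\end{lem}
\begin{proof}
Let $S(\alpha):=\sum_{n\le q\alpha}\chi(n)$, with a term $n=q\alpha$ given weight $\frac12$. Then $|S(\alpha)|\le M(\chi)$, and
$$
S(\alpha)=\frac{\tau(\chi)}{2\pi i}\sum_{n\ne0}\frac{\bar\chi(n)}n\big(1-e(-n\alpha)\big),
$$
where $\tau$ denotes the Gauss sum and the series is summed symmetrically. The character $\chi\bar\psi$ is odd. If $m>1$, it follows that
$$
\Big|\sum_{b\bmod m}\bar\psi(b)S(b/m)\Big|=\frac{\sqrt{qm}}\pi|L(1,\chi\bar\psi)|.
$$
If $m=1$, the same value is taken by $|\int_0^1S(\alpha)d\alpha|$. In either case $M^\ast(\chi)\ge|L(1,\chi\bar\psi)|/(\pi\sqrt m)$. By \eqref{eq:Z} and Mertens' theorem, the primes $p>z$ contribute $O(1)$ to $\log|L(1,\chi\bar\psi)|$.
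\end{proof}

\subsection{Constructing characters with prescribed values}
We use the theorem of Lagarias, Montgomery and Odlyzko \cite[Thm.~1.1]{LMO}. If $F\ne\mb Q$ is Galois over $\mb Q$, with discriminant $d_F$, then every conjugacy class of its Galois group is the Frobenius class of an unramified prime at most $2|d_F|^A$, where $A$ is an absolute constant.

\begin{lem}\label{lem:presc}
Fix a finite abelian group $H$. Let $\mc S$ be the set of primes $p\le z$ with $p\nmid2|H|$, and choose any $t_p\in H$ for $p\in\mc S$. Then there are an integer $q\le\sqrt Q$, free of prime factors $\le z$, and a homomorphism $\omega:(\mb Z/q\mb Z)^\times\to H$, such that $\omega(-1)=1$ and $\omega(p)=t_p$ for all $p\in\mc S$.
\end{lem}
\begin{proof}
It suffices to treat a cyclic factor $\mu_N$ of $H$, with the stronger bound $\log q\ll z^2$. For each prime $\ell\equiv1\pmod{2N}$ with $z<\ell\le e^{Cz}$, fix a character $\omega_\ell$ modulo $\ell$ of order $N$. It is even. We claim that, for $C$ large in terms of $N$, the vectors $(\omega_\ell(p))_{p\in\mc S}$ generate $\mu_N^{\mc S}$. Granting this, $O(z)$ of them already generate, and a suitable product of powers of the corresponding $\omega_\ell$ has the required values.

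If the claim fails, all these vectors are killed by a character of $\mu_N^{\mc S}$ of some prime order $l\mid N$. Then there is $n=\prod_{p\in\mc S}p^{a_p}>1$, with $0\le a_p<l$, which is an $l$th power modulo every such $\ell$. Consider
$$
F:=\mb Q\big(\mu_{2N},n^{1/l},\sqrt\Pi\big),\qquad\Pi:=\prod_{p\le z}p.
$$
This field is Galois of bounded degree, and its ramified primes are exactly those $\le z$. Hence $\log|d_F|\ll z$. Also $n^{1/l}\notin\mb Q(\mu_{2N})$, since the primes dividing $n$ ramify in $\mb Q(n^{1/l})$. So some automorphism of $F$ fixes $\mu_{2N}$ and moves $n^{1/l}$. Its class is the Frobenius class of a prime $z<\ell\le e^{Cz}$. Then $\ell\equiv1\pmod{2N}$ and $n$ is not an $l$th power modulo $\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:gen}]
Fix $\e>0$ and a closed subgroup $\Psi\ni-\one$. Both $\Psi$ and $T$ are products of a torus and a finite group. So for a large and sufficiently divisible even $N$, their $N$-torsion subgroups $\Psi[N]$ and $T[N]$ satisfy
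$$
\frac1{|\Psi[N]|}\sum_{u\in\Psi[N]}\ \max_{t\in T[N]}\sum_j\lambda_j\re(t_j\bar u_j)\ge\int_\Psi h(u)\,du-\e.
$$
As $\Lambda$ contains no standard basis vector, we may also assume that no coordinate is trivial on $T[N]$.

Choose a fixed modulus $m$ and a surjection $\psi:(\mb Z/m\mb Z)^\times\to\Psi[N]$ with $\psi(-1)=-\one$. For this, take $m=4\ell_1\cdots\ell_s$ with distinct primes $\ell_i\equiv1\pmod{2N}$. Map $(\mb Z/4\mb Z)^\times$ onto $\{\pm\one\}$, and map $(\mb Z/\ell_i\mb Z)^\times$ onto the $i$th cyclic factor of $\Psi[N]$. Let $\psi_j$ be the primitive character inducing the $j$th coordinate of $\psi$. It is odd.

Apply Lemma \ref{lem:presc} with $H=T[N]$. For $p\nmid m$, choose $t_p$ to attain the above maximum at $u=\psi(p)$. Alter boundedly many $t_p$ so that they generate $H$. The primitive characters $\chi_j$ inducing the coordinates of $\omega$ are then even and non-principal, and they satisfy the relations in $\Lambda$. Lemma \ref{lem:low} and Mertens' theorem in arithmetic progressions give
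$$
\sum_j\lambda_j\log M^\ast(\chi_j)\ge\Big(\int_\Psi h(u)\,du-\e\Big)\log_2z-O_{\Psi,\e}(1).
$$
Since $\log_2z=\log_3Q+O(1)$, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $-\one\in\Psi$ then $\int_\Psi h=\frac12\int_\Psi(h(u)+h(-u))\,du$.

(a) We have $h(u)\le\sum_j\lambda_j$, with equality exactly when $u\in T$. If every $a\in\Lambda$ has even coordinate sum, then $-\one\in T$ and we may take $\Psi=T$. Otherwise $u$ and $-u$ never both lie in $T$. By compactness, $\max_u(h(u)+h(-u))<2\sum_j\lambda_j$.

(b) Take $r=2^n-1$ and $\lambda=\one$, and let $\Lambda$ be the group of all relations among the non-trivial characters of $(\mb Z/2\mb Z)^n$. Then $T\subset\{\pm1\}^r$, and two distinct elements of $T$ differ in exactly $2^{n-1}$ places. Hence
$$
h(u)+h(-u)=\max_{t,t'\in T}\sum_j(t_j-t_j')\re u_j\le2^n,
$$
with equality at $u=\one$. So $\kappa(\Lambda,\lambda)=2^{n-1}$, and Theorem \ref{thm:gen} applies. The homomorphism $\omega$ built above is onto $T$, so it cuts out a field of the required kind.
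\end{proof}

\subsection{Constructing the auxiliary characters}
In \cite{Man}, an odd character of large order that is close to $1$ at small primes is found by combining a theorem of Bujold with a sieve. For our purposes a resonator in the style of \cite{Sou} is enough.

\begin{lem}\label{lem:aux}
Let $m$ be a large power of $2$. There is an odd character $\xi$ modulo $m$, of order $m/4$, such that
$$
\sum_{2<p\le w_0}\frac{1-\re\xi(p)}p\ll1,\qquad w_0:=(\log m)^{1/3}.
$$
\end{lem}
\begin{proof}
The odd characters modulo $m$ of order $m/4$ form a coset of the group of even characters modulo $m/2$. Writing $\mb E$ for the mean over this coset, we thus have $\mb E\,\xi(a)\bar\xi(b)=1_{a=b}$ for odd $1\le a,b<m/4$. Let $J:=\lceil w_0\rceil$ and
$$
R(\xi):=\prod_{2<p\le w_0}\ \sum_{0\le j<J}\xi(p)^j.
$$
Even after multiplication by a prime $p\le w_0$, the integers in the expansion of $R$ have size $\exp(O(w_0^2))<m/4$. So for $2<p\le w_0$,
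$$
\mb E\,|R(\xi)|^2\xi(p)=(1-1/J)\,\mb E\,|R(\xi)|^2.
$$
The mean of the sum in the lemma, weighted by $|R(\xi)|^2$, is therefore $J^{-1}\sum_{2<p\le w_0}1/p\ll1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:one}]
Let $m\asymp\sqrt{\log_3Q}$ be a power of $2$, and take $\xi$ from Lemma \ref{lem:aux}. Put $w:=(\log3m)^{16}$. We have $P(\zeta)\ge\re\zeta$ and $P>0$. Also $(1-\delta_g-a_{m/4})\log_2z\ll1$, by \eqref{eq:ak}. So Lemma \ref{lem:aux} and \eqref{eq:Psum} give
\begin{equation}\label{eq:gain}
\exp\Big(\sum_{2<p\le z}\frac{P(\xi(p))}p\Big)\gg(\log w)\Big(\frac{\log z}{\log w}\Big)^{1-\delta_g}\gg(\log_2Q)^{1-\delta_g}(\log_5Q)^{\delta_g}.
\end{equation}

Relabel so that $e_1=e_\ast$. We choose primitive characters $\psi_j$, with conductors $m_j$ that are powers of $2$, such that $\prod_j\psi_j^{e_j}=\xi$ on odd integers, $m_1\ll m$, and $m_j\le4$ for $j>1$.

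If $e_1$ is odd, take $\psi_1$ to be the $e_1$th root of $\xi$ in the character group modulo $m$, and let the other $\psi_j$ be trivial. If $e_1$ is even then some $e_i$ is odd, and we take $\psi_i=\chi_{-4}$, the non-principal character modulo $4$. The even characters modulo $2^\nu$ form a cyclic group of order $2^{\nu-2}$. Hence the even character $\xi\chi_{-4}$ has an $e_1$th root $\psi_1$ of conductor at most $e_1m$. The remaining $\psi_j$ are again trivial.

Let $\rho$ be the character modulo $m$ with $\rho^g=\bar\xi$. It is odd. For odd $p$, the numbers $\zeta\rho(p)$ with $\zeta^g=1$ are the $g$th roots of $\bar\xi(p)$, and the largest of their real parts is $P(\xi(p))$. By Lemma \ref{lem:presc} there is therefore an even character $\omega$ of order $g$, with odd conductor at most $\sqrt Q$, such that
$$
\re\big(\omega(p)\rho(p)\big)=P(\xi(p))
$$
for all but boundedly many $p\le z$. (One prescribed value is used to make the order exactly $g$.)

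Let $\chi_j$ be the primitive character inducing $\omega\rho\psi_j$. Its conductor lies in $(1,Q]$, and $\chi_j(-1)=-\psi_j(-1)$. Moreover $\prod_j\chi_j^{e_j}$ agrees with $\omega^g\rho^g\xi$, so it is principal. For odd $p\le z$ we have $\chi_j(p)\bar\psi_j(p)=\omega(p)\rho(p)$. Lemma \ref{lem:low} and \eqref{eq:gain} thus give
$$
M^\ast(\chi_j)\gg m_j^{-1/2}(\log_2Q)^{1-\delta_g}(\log_5Q)^{\delta_g}.
$$
Raise this to the power $e_j$ and multiply over $j$. Since $\prod_jm_j^{e_j/2}\ll m^{e_\ast/2}\ll(\log_3Q)^{e_\ast/4}$, the theorem follows.
\end{proof}

\end{document}
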